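\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Non-uniqueness and local uniqueness of a polygonal inclusion
with given Cauchy data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a polygonal inclusion and its constant conductivity
from one arbitrary nontrivial pair of Cauchy data. A convex polygon is known
to be determined if its diameter is less than its distance to the boundary.
We show that this condition cannot be removed: two concentric squares in a
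disc, with different conductivities, can have the same Cauchy data. The convex
polygons which can be confused with a convex polygon compactly contained in
them are exactly the rectangles and three types of triangles. Locally no
condition is needed: every nonzero current determines every polygon and its
conductivity, with Lipschitz stability.
\end{abstract}

\section{Introduction}

This paper concerns the inverse conductivity problem with one measurement.
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain. An
\emph{inclusion} is a pair $(D,k)$, where $D$ is a nonempty open set with
$\overline D\subset\Omega$ and $k\ne1$ is a positive constant. A
\emph{solution} for $(D,k)$ is a real weak solution $u\in H^1(\Omega)$ of
\begin{equation}\label{eq}
\nabla\cdot\gamma\nabla u=0\quad\text{in }\Omega,\qquad
\gamma=1+(k-1)\chi_D .
\end{equation}
Two inclusions \emph{share nontrivial Cauchy data} if they have nonconstant
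solutions $u_1,u_2$ with
$$
u_1=u_2,\qquad
\frac{\partial u_1}{\partial\nu}=\frac{\partial u_2}{\partial\nu}
\qquad\text{on }\partial\Omega .
$$
A polygon is the interior of a simple closed polygonal line in $\R^2$. Its
angles are understood to differ from $\pi$.

Friedman and Isakov \cite{FI} proved that any nontrivial Cauchy data determine
a convex polygon, provided that
\begin{equation}\label{dist}
\diam D<\dist(D,\partial\Omega).
\end{equation}
Under the same condition Ikehata \cite{I} calculated the support function of
$D$ from such data, with both $D$ and $k$ unknown. To our knowledge it has
remained open whether \eqref{dist} is needed for uniqueness. We answer this
question for the problem in which both $D$ and $k$ are unknown.

\medskip
\noindent{\bf Definition (alcove).}
Let $Q\subset\R^n$ be a bounded open convex polytope and $W$ the group
generated by the reflections in its facets. We call $Q$ an alcove if the sets
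$w(Q)$, $w\in W$, are pairwise disjoint and their closures cover $\R^n$.
\medskip

Every box is an alcove. The plane alcoves are the rectangles and the triangles
with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$, $(\frac\pi2,\frac\pi4,\frac\pi4)$
and $(\frac\pi2,\frac\pi3,\frac\pi6)$.

\begin{theorem}\label{T1}
Let $Q$ be an alcove and $(D,k)$ any inclusion such that
$$
\overline D\subset Q,\qquad \overline Q\subset\Omega,\qquad
w(\overline D)\cap\overline\Omega=\emptyset\quad(w\in W,\ w\neq{\rm id}).
$$
Then there are infinitely many numbers $\kappa$ strictly between $1$ and $k$
such that $(D,k)$ and $(Q,\kappa)$ share nontrivial Cauchy data.
\end{theorem}

Whenever $\overline D\subset Q$, any sufficiently small Lipschitz neighbourhood
of $\overline Q$ can serve as $\Omega$. A disc is also possible, and a second
measurement need not help.

\begin{corollary}\label{C1}
Let $\Omega$ be the unit disc, $D=(-0.3,0.3)^2$ and $Q=(-0.7,0.7)^2$. For every
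positive $k\ne1$ there are infinitely many $\kappa$ such that $(D,k)$ and
$(Q,\kappa)$ share two pairs of Cauchy data with linearly independent currents.
\end{corollary}

The next result shows that the special angles of $Q$ are forced.

\begin{theorem}\label{T2}
Let $D_1,D_2$ be convex polygons with no common vertex. Assume that $(D_1,k_1)$
and $(D_2,k_2)$ share nontrivial Cauchy data, where $k_1=k_2$ is allowed. Then
at every vertex of $D_1$ outside $\overline{D_2}$ the angle is $\pi/N$ for some
integer $N\ge2$.
\end{theorem}

If all angles of a polygon have the form $\pi/N_j$, then $\sum_j(1-1/N_j)=2$,
and the polygon is a plane alcove. Thus Theorems \ref{T1} and \ref{T2} give the
following classification.

\begin{corollary}\label{C2}
Let $D_1$ be a convex polygon. The following are equivalent.

{\rm(i)} There are a domain $\Omega$, a convex polygon $D_2$ with
$\overline{D_2}\subset D_1$, and constants $k_1,k_2$ such that $(D_1,k_1)$ and
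$(D_2,k_2)$ share nontrivial Cauchy data.

{\rm(ii)} $D_1$ is an alcove.
\end{corollary}

The last result says that the ambiguity is always discrete. Let $n=2$. Fix a
nonzero current $g\in H^{-1/2}(\partial\Omega)$ with $\langle g,1\rangle=0$ and
a nonempty relatively open set $\Gamma\subset\partial\Omega$. Let
$\mathcal P_m\subset\R^{2m+1}$ be the open set of all $\xi=(p_1,\dots,p_m,k)$
such that $p_1,\dots,p_m$ are the consecutive vertices of a polygon $D$, convex
or not, and $(D,k)$ is an inclusion. Put $M(\xi)=u|_\Gamma\in L^2(\Gamma)$,
where $u$ is the solution with $\partial u/\partial\nu=g$ and $\int_\Gamma u=0$.

\begin{theorem}\label{T3}
The map $M$ is smooth, and its derivative is injective at every point of
$\mathcal P_m$. Consequently every point of $\mathcal P_m$ has a neighbourhood
in which
$$
|\xi-\xi'|\le C\,\|M(\xi)-M(\xi')\|_{L^2(\Gamma)} .
$$
\end{theorem}

\begin{corollary}\label{C3}
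A compact subset of $\mathcal P_m$ contains only finitely many inclusions with
given data $(g,u|_\Gamma)$.
\end{corollary}

Earlier results without \eqref{dist} impose conditions of other kinds.
Barcel\'o, Fabes and Seo \cite{BFS} determined convex polyhedra from one
suitably chosen current. Seo \cite{S} determined general polygons from two, and
Hanke \cite{H} proved injectivity of the derivative and Lipschitz stability for
Seo's pair. Liu and Tsou \cite{LT} obtained stability of logarithmic type from
one measurement under admissibility conditions. With the whole
Dirichlet-to-Neumann map, Lipschitz stability for a polygon and its conductivity
is due to Dai \cite{D}.

For known $k$, Bellout, Friedman and Isakov \cite{BFI} proved local stability
for piecewise smooth plane inclusions and a suitable current. Alessandrini,
Isakov and Powell \cite{AIP} proved local uniqueness for smooth ones. For
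unknown $k$, Kang and Seo \cite{KS} showed that balls are not always determined.

The proofs compare the expansions of the solution at a vertex. We use the
observation of \cite{FI} that a solution which continues harmonically through a
vertex is invariant under a rotation about it. Theorem \ref{T1} rests on
splitting the transmission conditions into a Dirichlet and a Neumann condition.
The same splitting underlies the non-scattering squares for the Helmholtz
equation in \cite{CX,CVX}. The last step in the proof of Theorem \ref{T3} is
related to the index arguments of \cite{BFI,AIP}.

We do not settle the global problem for convex polygons when $k$ is known in
advance. Section 6 states what the results give in that case.

\section{Proof of Theorem 1.1}

Let $\gamma$ be as in \eqref{eq}.

\begin{lemma}\label{eig}
For infinitely many $\kappa$ strictly between $1$ and $k$ there are nonconstant
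$u,v\in H^1(Q)$ such that $\nabla\cdot\gamma\nabla u=0$ and $\Delta v=0$ in $Q$,
$u-v\in H^1_0(Q)$, and
\begin{equation}\label{flux}
\int_Q\gamma\nabla u\cdot\nabla\varphi=\kappa\int_Q\nabla v\cdot\nabla\varphi
\qquad\text{for all }\varphi\in H^1(Q).
\end{equation}
\end{lemma}

\begin{proof}
For $f\in H^{1/2}(\partial Q)/\R$ let $u_f$ and $v_f$ solve
$\nabla\cdot\gamma\nabla u_f=0$ and $\Delta v_f=0$ in $Q$ with trace $f$. Put
$$
a(f,f')=\int_Q\gamma\nabla u_f\cdot\nabla u_{f'},\qquad
a_0(f,f')=\int_Q\nabla v_f\cdot\nabla v_{f'} .
$$
We use $a_0$ as the inner product. In either integral one factor may be replaced
by any function with the same trace. Hence
$$
a(f,f')-a_0(f,f')=(k-1)\int_D\nabla u_f\cdot\nabla v_{f'} .
$$
Since $\overline D\subset Q$, the map $f'\mapsto\nabla v_{f'}|_D\in L^2(D)$ is
compact. Thus $a-a_0$ is represented by a compact self-adjoint operator.

Let $f$ be nonconstant. Then $\nabla v_f$ vanishes on no open set, and
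Dirichlet's principle gives
$$
a(f,f)\le\int_Q\gamma|\nabla v_f|^2<\max(1,k)\,a_0(f,f).
$$
It also gives
$$
a(f,f)\ge\min(1,k)\int_Q|\nabla u_f|^2\ge\min(1,k)\,a_0(f,f).
$$
Equality here would force $u_f=v_f$ and $\nabla u_f=0$ on an open set, so the
inequality is strict. Therefore $a$ has an orthonormal basis of eigenfunctions,
whose eigenvalues lie strictly between $1$ and $k$ and tend to $1$. For an
eigenpair $(\kappa,f)$ take $u=u_f$ and $v=v_f$.
\end{proof}

Take $\kappa,u,v$ from Lemma \ref{eig} and put
$$
d=u-v,\qquad e=u-\kappa v\qquad\text{in }Q.
$$
Extend these functions to $\R^n$ by
$$
d(wx)=(\det w)\,d(x),\qquad e(wx)=e(x)\qquad(x\in Q,\ w\in W).
$$
Since $d\in H^1_0(Q)$, both extensions belong to $H^1_{\rm loc}(\R^n)$.

They are harmonic in the open set $O=\R^n\setminus\bigcup_w w(\overline D)$.
Indeed, for $\varphi\in C_0^\infty(O)$ the locally finite sums
$$
\varphi_+=\sum_w\varphi\circ w,\qquad
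\varphi_-=\sum_w(\det w)\,\varphi\circ w
$$
vanish near $\overline D$, and $\varphi_-$ vanishes on $\partial Q$. So
$$
\int_{\R^n}\nabla e\cdot\nabla\varphi=\int_Q\nabla e\cdot\nabla\varphi_+=0,
\qquad
\int_{\R^n}\nabla d\cdot\nabla\varphi=\int_Q\nabla d\cdot\nabla\varphi_-=0 .
$$
The first equality to zero is \eqref{flux}, and the second follows from the
equations for $u$ and $v$.

Define in $\Omega$
$$
U=\frac{\kappa d-e}{\kappa-1},\qquad V=U-\chi_Q\,d .
$$
Then $U=u$ in $Q$, and $U$ is harmonic in $\Omega\setminus\overline D\subset O$.
Hence $U$ is a nonconstant solution for $(D,k)$. The function $V\in H^1(\Omega)$
equals $v$ in $Q$ and $U$ outside $Q$. By \eqref{flux}, for
$\varphi\in C_0^\infty(\Omega)$,
$$
\int_{\Omega\setminus Q}\nabla V\cdot\nabla\varphi
+\kappa\int_Q\nabla V\cdot\nabla\varphi
=\int_\Omega\gamma\nabla U\cdot\nabla\varphi=0 .
$$
Thus $V$ is a solution for $(Q,\kappa)$, and $U=V$ near $\partial\Omega$. This
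proves Theorem \ref{T1}.

\begin{proof}[Proof of Corollary \ref{C1}]
We have $0.7\sqrt2<1$, and the other images of $\overline D$ are at distance at
least $1.1$ from the origin. So the hypotheses of Theorem \ref{T1} hold. The
rotation $J$ by $\pi/2$ preserves $a$ and $a_0$. Hence the proof of Lemma
\ref{eig} can be carried out in the infinite-dimensional space of odd functions,
$f(-x)=-f(x)$. There $f\circ J^2=-f$, so a real eigenfunction $f$ and $f\circ J$
are linearly independent and have the same eigenvalue. The resulting currents
are independent, because a solution with zero current is constant.
\end{proof}

\section{The solution near an edge and near a vertex}

From now on $n=2$, and we identify $\R^2$ with $\mathbb C$. Let $D$ be a polygon
and $u$ a nonconstant solution for $(D,k)$. Write $u^i$ and $u^e$ for its
restrictions to $D$ and $\Omega\setminus\overline D$, and put
$$
\mu=\frac{k-1}{k+1},\qquad 0<|\mu|<1 .
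$$
The facts in this section are essentially known; see \cite{FI,BFI}.

Let $\sigma$ be the reflection in the line of an edge. Near an interior point of
that edge, $u^i-u^e\circ\sigma$ has zero Dirichlet data and $ku^i+u^e\circ\sigma$
has zero Neumann data. By Schwarz reflection, $u^i$ and $u^e$ continue
harmonically across the edge. Comparing Cauchy data, we get
\begin{equation}\label{refl}
u^e=\frac{1+k}2\,u^i+\frac{1-k}2\,u^i\circ\sigma,\qquad
u^i=\frac{k+1}{2k}\,u^e+\frac{k-1}{2k}\,u^e\circ\sigma .
\end{equation}
In particular, $u$ is constant on no open set.

Let $p$ be a vertex with angle $\theta$. Choose coordinates in which $p=0$ and
$D$ is locally the sector $|\arg z|<\theta/2$. Expand $u$ in the eigenfunctions
of $-(\gamma\phi')'=\lambda^2\gamma\phi$ on the unit circle. The numbers
$\lambda$ grow linearly with their index, and the condition $u\in H^1$ excludes
the radial factors $r^{-\lambda}$ and $\log r$. Hence, near $p$,
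\begin{equation}\label{exp}
u^i=\re\Phi,\quad \Phi=c+\sum_{\lambda>0}a_\lambda z^\lambda,\qquad
u^e=\re\Big(c+\frac{k+1}2\sum_{\lambda>0}b_\lambda z^\lambda\Big),
\end{equation}
where $\theta/2<\arg z<2\pi-\theta/2$ in the last series. The coefficients are
$O(C^\lambda)$. So for small $z\neq0$ the series converge absolutely and may be
differentiated termwise. We call $\lambda$ an \emph{exponent} at $p$ if
$a_\lambda\ne0$.

The transmission conditions on the two edges read
$$
b_\lambda=a_\lambda-\mu\overline{a_\lambda}e^{-i\lambda\theta},\qquad
e^{2\pi i\lambda}b_\lambda=a_\lambda-\mu\overline{a_\lambda}e^{i\lambda\theta}.
$$
Thus $b_\lambda\ne0$ exactly when $a_\lambda\ne0$, and
\begin{equation}\label{spec}
a_\lambda\sin\pi\lambda=\mu\,\overline{a_\lambda}\,\sin\lambda(\pi-\theta).
\end{equation}

\begin{lemma}\label{expo}
Let $\lambda$ be an exponent.

{\rm(i)} $\lambda\in\Z$ if and only if $\lambda\theta\in\pi\Z$.

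{\rm(ii)} $\lambda>1/2$ and $\lambda\ne1$.

{\rm(iii)} If $\lambda\notin\Z$, then $\overline{a_\lambda}=\varepsilon a_\lambda$
with $\varepsilon=\pm1$.
\end{lemma}

\begin{proof}
If $\lambda\in\Z$, then \eqref{spec} gives $\sin\lambda\theta=0$. If
$\lambda\theta\in\pi\Z$, it gives $|\sin\pi\lambda|=|\mu||\sin\pi\lambda|$. This
proves (i), and $\lambda\ne1$ follows because $\theta\neq\pi$. For
$0<\lambda\le1/2$ we have $|\sin\lambda(\pi-\theta)|<\sin\pi\lambda$, contrary to
\eqref{spec}. Finally, if $\lambda\notin\Z$, then \eqref{spec} shows that
$a_\lambda/\overline{a_\lambda}$ is real.
\end{proof}

\noindent{\bf Definition (regular vertex).}
A vertex is regular for $u$ if all its exponents are integers, and singular
otherwise.
\medskip

By \eqref{exp}, a vertex is regular as soon as one of $u^i,u^e$ continues
harmonically to a neighbourhood of it, and then both do. At a regular vertex
Lemma \ref{expo} gives
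$$
\theta=q\pi/N,\qquad \gcd(q,N)=1,\quad N\ge2,
$$
and all exponents are multiples of $N$. So $u^i$ and $u^e$ are invariant under
the rotation by $2\pi/N$. The reflections in the two edges generate a dihedral
group of order $2N$, and \eqref{refl} holds near $p$ for every reflection
$\sigma$ in this group.

\section{Proof of Theorem 1.2}

Let $u_1,u_2$ be nonconstant solutions with the same Cauchy data, and let $p$ be
a vertex of $D_1$ outside $\overline{D_2}$. Put
$$
K=\overline{D_1}\cup\overline{D_2},\qquad
E_1=D_1\setminus\overline{D_2},\qquad E_2=D_2\setminus\overline{D_1}.
$$
The set $\Omega\setminus K$ is connected, so $u_1=u_2$ there.

Let $\Sigma_j$ be the set of vertices of $D_j$ which are singular for $u_j$, and
let $\Sigma=\Sigma_1\cup\Sigma_2$. A vertex of $D_1$ which is not in $D_2$ lies
outside $\overline{D_2}$ or in the interior of an edge of $D_2$. In either case
$u_2^e$ provides a continuation of $u_1^e$ through it. Hence
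\begin{equation}\label{Sigma}
\Sigma_1\subset D_2,\qquad \Sigma_2\subset D_1 .
\end{equation}

\begin{lemma}\label{edge}
If $k_1=k_2$, there is no segment of $\partial D_1\cap\partial D_2$ with $D_1$
and $D_2$ on the same side.
\end{lemma}

\begin{proof}
Otherwise \eqref{refl} gives $u_1=u_2$ in the nonempty convex set $D_1\cap D_2$.
The continuous function $u_1-u_2$ is harmonic in $E_1$ and $E_2$ and vanishes on
their boundaries. So $u_1=u_2$ in $\Omega$. Apart from finitely many points, each
point of $\partial E_1$ lies on exactly one of $\partial D_1,\partial D_2$. There
the common solution is smooth by one equation and satisfies the jump condition of
the other. So its normal derivative vanishes. Being harmonic and of class $H^1$,
it is locally constant in $E_1\ne\emptyset$, a contradiction.
\end{proof}

We call the four pairs
$$
(u_1,D_1),\qquad(u_2,D_2),\qquad(u_2,E_1),\qquad(u_1,E_2)
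$$
\emph{pieces}. A piece $(f,Z)$ defines a harmonic germ at every point of
$\overline Z\setminus\Sigma$. For $x\in K\setminus\Sigma$ let
$\rho(x)\in(0,\infty]$ be the largest radius such that all germs of pieces at $x$
continue harmonically to the disc $B(x,\rho(x))$. For $y$ near $x$ we have
$\rho(y)\ge\rho(x)-|x-y|$, so $\rho$ is lower semicontinuous. A harmonic function
in a disc is called \emph{singular} at a boundary point if it has no harmonic
continuation to a neighbourhood of that point.

\begin{lemma}\label{inward}
Let $x\in K\setminus\Sigma$ and $\rho=\rho(x)<\infty$. There are a piece $(f,Z)$
and a unit vector $\omega$ such that $x+s\omega\in\overline Z$ for small $s\ge0$
and the germ of $f$ at $x$ is singular at $x+\rho\omega$.
\end{lemma}

\begin{proof}
Suppose not. Take a piece whose germ has radius of convergence $\rho$. Then $x$
is not interior to its set. So this germ is $u_j^i$ or $u_j^e$ for some $j$ with
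$x\in\partial D_j$, say $j=1$. By \eqref{refl}, $u_1^i$ and $u_1^e$ both have
radius $\rho$. Let $S\neq\emptyset$ be the set of unit vectors $\omega$ such that
$u_1^e$ is singular at $x+\rho\omega$. Let $C_j$ be the closed tangent cone of
$D_j$ at $x$, and let $\sigma$ be the reflection in an edge of $D_1$ through $x$.

For $\omega\in C_1$ the germ $u_1^i$ is not singular at $x+\rho\omega$. By
\eqref{refl}, $\omega\in S$ if and only if $\sigma\omega\in S$. If $C_1$ is a
half-plane, then $S$ is invariant under $\sigma$. If $x$ is a vertex, $S$ is also
invariant under the rotation by $2\pi/N$, and the rotated copies of
$C_1\cup\sigma C_1$ cover the plane. In both cases $S$ is invariant under the
reflections in all edges of $D_1$ through $x$.

Suppose that $x\notin\partial D_2$, or that $C_1$ and $C_2$ are opposite
half-planes. If $x\notin\overline{D_2}$, then $u_1^e$ is the germ of $(u_2,E_1)$,
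and $S$ misses $T=C_1$. Otherwise it is the germ of $(u_1,E_2)$, and $S$ misses
the closure $T$ of the complement of $C_1$.

In the remaining case $x\in\partial D_2$ and $C_1\cup C_2\ne\R^2$. Then
$u_1^e=u_2^e$, so $S$ is also invariant under the reflections in the edges of
$D_2$ through $x$. If $C_1\ne C_2$, then $S$ misses the closure $T$ of a component
of $C_1\setminus C_2$ or $C_2\setminus C_1$.

In each of these cases $T$ is a closed sector of positive angle, and the
reflections in its sides preserve $S$. Successive reflections of $T$ cover the
plane. So $S=\emptyset$, a contradiction.

Finally let $C_1=C_2$. There is no common vertex, so this cone is a half-plane,
and $k_1\ne k_2$ by Lemma \ref{edge}. By \eqref{refl}, both $u_1^e$ and
$u_1^e\circ\sigma$ are linear combinations of $u_1^i$ and $u_2^i$. Thus $S$
misses $C_1$ and $\sigma C_1$, again a contradiction.
\end{proof}

\begin{lemma}\label{radius}
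For $x\in K\setminus\Sigma$ we have $\rho(x)\ge\dist(x,\Sigma)$, where
$\dist(x,\emptyset)=\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $L<\infty$ and $0<t<1$ such that
$$
\phi(x)=\rho(x)-t\min\{\dist(x,\Sigma),L\}
$$
takes a negative value. The function $\phi$ is lower semicontinuous, and its
negative sublevel sets stay away from $\Sigma$. So it attains its minimum at some
$x$. Take $\omega$ from Lemma \ref{inward}. For small $s>0$ we have
$\rho(x+s\omega)\le\rho(x)-s$, and hence $\phi(x+s\omega)\le\phi(x)-(1-t)s$. This
is a contradiction.
\end{proof}

It follows that $\Sigma\ne\emptyset$. Otherwise $u_1^i$ would be harmonic in the
whole plane and invariant under nontrivial rotations about three non-collinear
points. Such rotations generate two independent translations, so $u_1^i$ would be
bounded and therefore constant.

Put $r=\dist(p,\Sigma)$. The germs $f_1=u_1^i$ and $f_2=u_1^e=u_2$ at $p$ are
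harmonic in $B(p,r)$. Let $\mathcal A$ be the closed arc of $\partial B(p,r)$
lying in the sector of $D_1$ at $p$. By \eqref{Sigma}, $\mathcal A$ contains a
point of $\Sigma$.

\begin{lemma}\label{first}
Let $y\in\mathcal A$ and $j\in\{1,2\}$. Then $f_j$ is singular at $y$ if and only
if $y\in\Sigma_j$.
\end{lemma}

\begin{proof}
Suppose that $f_1$ or $f_2$ is singular at $y$. Take $x\ne p$ on the segment
$[p,y]$ close to $p$. Then $\dist(x,\Sigma)\le\rho(x)\le|y-x|$. The only point of
the closed disc $\overline{B(x,|y-x|)}$ outside $B(p,r)$ is $y$, so $y\in\Sigma$.
Thus we may assume $y\in\Sigma\subset\overline{D_1}\cap\overline{D_2}$.

Along $[p,y)\subset\overline{D_1}$ the function $f_1$ coincides with $u_1^i$. This
proves the claim for $j=1$.

Now let $x$ be the first point of $[p,y]$ in $\overline{D_2}$. If $x=y$ or
$[x,y]\subset\partial D_2$, then $y\in\Sigma_2$ by \eqref{Sigma}. In this case
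$f_2=u_2^e$ along $[p,y)$, so $f_2$ is singular at $y$.

Otherwise $(x,y)\subset D_2$. Let $\sigma$ be the reflection in an edge of $D_2$
through $x$. Then $\sigma y\ne y$, and so
$$
|\sigma y-p|<|\sigma y-x|+|x-p|=r .
$$
Hence $f_2\circ\sigma$ is harmonic near $y$. By \eqref{refl},
$$
u_2^i=\frac{k_2+1}{2k_2}\,f_2+\frac{k_2-1}{2k_2}\,f_2\circ\sigma
\qquad\text{in }B(x,|y-x|).
$$
Therefore $f_2$ is singular at $y$ exactly when $u_2^i$ is, that is, when
$y\in\Sigma_2$.
\end{proof}

We can now finish the proof. The vertex $p$ is regular, so its angle is $q\pi/N$.
Suppose that $q\ge2$. The mirrors of the dihedral group at $p$ cut the sector of
$D_1$ into $q$ equal parts. Take $y\in\mathcal A\cap\Sigma$. Reflecting a part
containing $y$ onto an adjacent part, we find a reflection $\sigma$ in the group
with $\sigma y\in\mathcal A$.

Since $\Sigma_1\cap\Sigma_2=\emptyset$, Lemma \ref{first} shows that one of
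$f_1,f_2$ is not singular at $y$, and that one of $f_1\circ\sigma,f_2\circ\sigma$
is not singular at $y$. By \eqref{refl}, with $\alpha=(1+k_1)/2$ and
$\beta=(1-k_1)/2$,
$$
f_2=\alpha f_1+\beta f_1\circ\sigma,\qquad
f_2\circ\sigma=\beta f_1+\alpha f_1\circ\sigma .
$$
Since $\alpha\beta(\alpha^2-\beta^2)\ne0$, any two of these four functions span
the others. So neither $f_1$ nor $f_2$ is singular at $y$, contrary to Lemma
\ref{first}. Hence $q=1$, and Theorem \ref{T2} is proved.

\section{Proof of Theorem 1.3}

Fix $\xi\in\mathcal P_m$ with polygon $D$ and solution $u$, which is nonconstant
because $g\ne0$. Choose $\varphi_j\in C_0^\infty(\Omega)$, affine along each edge
of $D$, with $\varphi_j(p_l)=\delta_{jl}$. For
$\dot\xi=(h_1,\dots,h_m,\dot k)$ put $h=\sum_jh_j\varphi_j$. If $\dot\xi$ is
small, then ${\rm id}+h$ is a diffeomorphism of $\Omega$ which takes $D$ to the
polygon of $\xi+\dot\xi$ and is the identity near $\partial\Omega$. The
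coefficients of the pulled-back equation depend smoothly on $\dot\xi$ in
$L^\infty$. So the pulled-back solution depends smoothly on $\dot\xi$ in $H^1$,
and $M$ is smooth.

Assume that $M'(\xi)\dot\xi=0$. It suffices to prove $\dot\xi=0$, since a smooth
map on $\R^{2m+1}$ with injective derivative is locally bi-Lipschitz.

Orient $\partial D$ counterclockwise, with unit tangent $\tau$ and outward normal
$\nu=-i\tau$. Let $\Phi$ be holomorphic in $D$ with $\re\Phi=u^i$. On the open
edges put
$$
F=\tau\Phi'=\partial_\tau u^i+i\,\partial_\nu u^i,\qquad
\eta=h\cdot\nu,\qquad b=\frac{2\dot k}{k^2-1}.
$$
The function $\eta$ is affine on each edge.

\begin{lemma}\label{RH}
There is a holomorphic function $\Psi$ in $D$ which continues across the open
edges and satisfies, on each edge $e$,
\begin{equation}\label{bc}
\Psi=\eta\,(\overline F-\mu F)-b\im\Phi+C_e,\qquad C_e\in\R .
\end{equation}
\end{lemma}

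\begin{proof}
This is a complex form of the usual conditions for the shape derivative
\cite{HR}. Let $u_t$ be the solution for $\xi+t\dot\xi$. Since
$u_t\circ({\rm id}+th)$ is differentiable in $H^1$, $u_t$ is differentiable in
$L^2$. Its derivative $u'$ at $t=0$ is harmonic in $\Omega\setminus\partial D$ and
has zero Cauchy data on $\Gamma$. Hence $u'=0$ in $\Omega\setminus\overline D$.

Near an interior point of an edge, compose $u_t$ with rigid motions, smooth in
$t$, which keep the line of the edge fixed. The result is again differentiable in
$L^2$. By \eqref{refl}, the continuations of $u_t^i$ and $u_t^e$ to a fixed disc
are differentiable in $L^2$. Being harmonic, they are differentiable locally
uniformly with all derivatives.

Let $v_t^i,v_t^e$ be their harmonic conjugates. On the moving edge we have
$u_t^i=u_t^e$ and $(k+t\dot k)v_t^i=v_t^e+{\rm const}$. We differentiate these
identities, using $\partial_\nu u^e=k\partial_\nu u^i$ and
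$\partial_\nu v^i=\partial_\nu v^e=-\partial_\tau u^i$. If $G$ is holomorphic in
$D$ with $\re G=u'$, the result is
$$
\re G=(k-1)\eta\,\partial_\nu u^i,\qquad
k\im G=(k-1)\eta\,\partial_\tau u^i-\dot k\im\Phi+{\rm const}.
$$
Since $\overline F-\mu F=\frac2{k+1}(\partial_\tau u^i-ik\,\partial_\nu u^i)$, the
function $\Psi=2kG/(i(k^2-1))$ satisfies \eqref{bc}.
\end{proof}

Fix a vertex $p$ and use the coordinates of Section 3. For $s=\pm1$, on the edge
$z=re^{is\theta/2}$ we have $\tau=-se^{is\theta/2}$. Write there
$$
-s\,\eta=x_s+y_sr,\qquad x_s,y_s\in\R .
$$
Then $h(p)=0$ if and only if $x_+=x_-=0$. Inserting \eqref{exp} into \eqref{bc},
we find on this edge
\begin{equation}\label{series}
\Psi=C_e-b\im c+\sum_\lambda\big(P^s_\lambda z^{\lambda-1}+Q^s_\lambda z^\lambda\big),
\end{equation}
where
\begin{align*}
P^s_\lambda&=\lambda x_s\big(\overline{a_\lambda}\,e^{-is(2\lambda-1)\theta/2}
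-\mu a_\lambda e^{is\theta/2}\big),\\
Q^s_\lambda&=\lambda y_s\big(\overline{a_\lambda}\,e^{-is\lambda\theta}
-\mu a_\lambda\big)
+\frac{ib}2\big(a_\lambda-\overline{a_\lambda}\,e^{-is\lambda\theta}\big).
\end{align*}
By analytic continuation, both series \eqref{series} represent $\Psi$ in the
sector near $p$. So their coefficients agree. Since $1$ is not an exponent,
adjacent edges have the same constant $C_e$, and we may assume that all $C_e$
vanish. With $P_\lambda=P^+_\lambda-P^-_\lambda$ and
$Q_\lambda=Q^+_\lambda-Q^-_\lambda$, both zero when $\lambda$ is not an exponent,
we also get
\begin{equation}\label{match}
P_{\lambda+1}+Q_\lambda=0\qquad\text{for all real }\lambda .
\end{equation}
For a non-integer exponent, with $\varepsilon$ as in Lemma \ref{expo},
\begin{equation}\label{Q}
\frac{Q_\lambda}{a_\lambda}
=\lambda(y_+-y_-)(\varepsilon\cos\lambda\theta-\mu)
-\varepsilon b\sin\lambda\theta
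-i\varepsilon\lambda(y_++y_-)\sin\lambda\theta .
\end{equation}

\begin{lemma}\label{moving}
Let $h(p)\ne0$. Then $x_+=\pm x_-\ne0$. Every exponent $\lambda$ at $p$ is a
non-integer with $P_\lambda=Q_\lambda=0$. With $A=(2\lambda-1)\theta/2$ and
$B=\theta/2$ it satisfies
\begin{align}
\varepsilon\sin A&=-\mu\sin B,&\sin(\pi\lambda-A)&=0&&\text{if }x_+=x_-,
\label{same}\\
\varepsilon\cos A&=\mu\cos B,&\cos(\pi\lambda-A)&=0&&\text{if }x_+=-x_-.
\label{opp}
\end{align}
\end{lemma}

\begin{proof}
First let $\lambda$ be an exponent such that $\lambda-1$ is not one. Then
$P_\lambda=0$ by \eqref{match}. If $\lambda\in\Z$, then $e^{i\lambda\theta}=\pm1$,
and this equation reduces to $x_+e^{i\theta/2}=x_-e^{-i\theta/2}$. That forces
$x_+=x_-=0$, so $\lambda\notin\Z$.

The equation $P_\lambda=0$ now reads $x_+\overline X=x_-X$, where
$X=\varepsilon e^{iA}-\mu e^{-iB}\ne0$. This gives $x_+=\pm x_-\neq0$ and the first
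relations in \eqref{same} and \eqref{opp}. Since $A+B=\lambda\theta$, equation
\eqref{spec} says
$$
\sin\pi\lambda=\varepsilon\mu\sin(\pi\lambda-A-B).
$$
Multiply this by $\sin B$ or $\cos B$, respectively, and use
\begin{align*}
\sin B\sin t+\sin A\sin(t-A-B)&=\sin(A+B)\sin(t-A),\\
\cos B\sin t-\cos A\sin(t-A-B)&=\sin(A+B)\cos(t-A)
\end{align*}
with $t=\pi\lambda$. As $\sin\lambda\theta\ne0$ by Lemma \ref{expo}, the second
relations follow. In both cases $(2\lambda-1)\psi\in\pi\Z$, where $\psi=\pi-\theta$.

Suppose that $\lambda+1$ is also an exponent. By \eqref{spec},
$$
0=\sin^2(\lambda+1)\psi-\sin^2\lambda\psi=\sin\psi\,\sin(2\lambda+1)\psi .
$$
Hence $2\psi\in\pi\Z$ and $|\psi|=\pi/2$. Then $\lambda$ is half an odd integer and
$|\sin\pi\lambda|=1$, contrary to \eqref{spec}.

Every exponent is reached by unit steps, through exponents, from one of the kind
just considered. So no two exponents differ by $1$, and the argument applies to
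all of them. Finally $Q_\lambda=0$ by \eqref{match}.
\end{proof}

\begin{lemma}\label{kzero}
We have $\dot k=0$.
\end{lemma}

\begin{proof}
Suppose that $b\neq0$. Assume first that $h$ vanishes at all vertices. Then
$\eta=0$, and $\Psi$ is continuous on $\overline D$ and equals the real function
$-b\im\Phi$ on $\partial D$. So $\Psi$ is constant. Then $\im\Phi$ is constant on
$\partial D$, and $u^i$ is constant, a contradiction.

Now let $h(p)\ne0$. By \eqref{same} or \eqref{opp}, the numbers
$\lambda\theta=A+B$ take only finitely many values modulo $2\pi$ as $\lambda$ runs
over the exponents at $p$. By \eqref{Q},
$$
\lambda(y_+-y_-)(\varepsilon\cos\lambda\theta-\mu)
=\varepsilon b\sin\lambda\theta\ne0 .
$$
Hence there are only finitely many exponents. So $\Phi$ is a constant plus a
nonzero finite sum of non-integer powers of $z-p$.

This formula continues along an edge to the next vertex $p'$, which is therefore
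regular. The Taylor series of $\Phi$ at $p'$ has $p$ as the only singular point on
its circle of convergence. But this series is invariant under a nontrivial
rotation about $p'$, a contradiction.
\end{proof}

Thus $\Psi=\eta(\overline F-\mu F)$ on the open edges, where $F$ has only isolated
zeros. If $\eta$ vanishes identically on one edge, then $\Psi=0$. In that case
$\eta=0$ on all edges and $\dot\xi=0$, as required. So assume that $\eta$ vanishes
identically on no edge. We derive a contradiction from the maximum principle.

Let $Y$ be a primitive of $\Psi\Phi'$ in $D$. At every $z_0\in\partial D$,
\begin{equation}\label{Y}
Y(z)=Y(z_0)+c_0(z-z_0)^\ell(1+o(1)),\qquad c_0\ne0,\quad \ell>0 .
\end{equation}
On an open edge $\ell$ is an integer. At a vertex with smallest exponent $\lambda$,
formula \eqref{series} gives $\ell=2\lambda-1$ if $h(z_0)\ne0$ and $\ell=2\lambda$
if $h(z_0)=0$. These numbers are positive by Lemma \ref{expo}. So $\re Y$ is
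continuous on $\overline D$ and attains its maximum at some $z_0\in\partial D$.

Let $\theta$ be the angle of $D$ at $z_0$, with $\theta=\pi$ on an open edge. The
leading term in \eqref{Y} cannot have positive real part in the sector, so
\begin{equation}\label{hopf}
\ell\theta\le\pi .
\end{equation}
Along the edges,
$$
\partial_\tau\re Y=\re(\Psi F)=\eta\,\big(|F|^2-\mu\re F^2\big),
$$
and the last factor is positive where $F\ne0$. Hence $\eta>0$ just before $z_0$ and
$\eta<0$ just after it.

If $z_0$ lies on an open edge, then $\eta(z_0)=0$. So $\Psi(z_0)=0$ and $\ell\ge2$,
contrary to \eqref{hopf}. Thus $z_0$ is a vertex. The incoming edge has $s=1$ and
the outgoing edge has $s=-1$, so the sign condition says
\begin{equation}\label{sign}
x_s+y_sr<0\qquad\text{for }s=\pm1\text{ and small }r>0 .
\end{equation}

Suppose that $h(z_0)=0$. Then $y_\pm<0$, and $0<\lambda\theta\le\pi/2$ by
\eqref{hopf}. In particular $\lambda\notin\Z$. All the numbers $P$ vanish, so
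$Q_\lambda=0$ by \eqref{match}. But the imaginary part of \eqref{Q} is not zero.

Suppose that $h(z_0)\ne0$. Then $x_+=x_-$ by \eqref{sign} and Lemma \ref{moving},
so \eqref{same} holds. By \eqref{hopf}, $0<A\le\pi/2$. Since
$\sin A=|\mu|\sin B<\sin B$, we get $A<B$, that is, $\lambda<1$. As $\lambda>1/2$,
it follows that $0<\pi\lambda-A<\pi$. This contradicts $\sin(\pi\lambda-A)=0$, and
Theorem \ref{T3} is proved.

\section{Remark}

The vertices are essential in Theorem \ref{T3}. Let $\Omega$ be the unit disc, $D$
the concentric disc of radius $R$, and $g=\cos\vartheta$. Separation of variables
gives
$$
u|_{\partial\Omega}=\frac{1-\mu R^2}{1+\mu R^2}\cos\vartheta .
$$
So the whole curve of inclusions with a fixed value of $\mu R^2$ has the same
data; compare \cite{KS}. By Theorem \ref{T3} no such curve exists in
$\mathcal P_m$.

Theorem \ref{T1} also limits how far \eqref{dist} can be weakened. Take
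$Q=(-1,1)^2$, $D=(-\epsilon,\epsilon)^2$ and $\Omega=(-2+2\epsilon,2-2\epsilon)^2$
with $\epsilon$ small. This shows that for $c<1/(2\sqrt2)$ the condition
$c\diam D<\dist(D,\partial\Omega)$ does not give uniqueness.

In all our examples the two conductivities differ. Whether two distinct convex
polygons with the \emph{same} conductivity can share nontrivial Cauchy data
remains open. By Theorem \ref{T2}, either they have a common vertex, or every
vertex of one outside the closure of the other has an angle of the form $\pi/N$.
By Theorem \ref{T3}, each of them is isolated among the polygons with the same
number of vertices and the same data.

\end{document}
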